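# Random walks generated by functions of Laplacian matrices: classification of the admissible functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all functions $g$ for which $g(\mathbf L)$ retains the structure of a Laplacian matrix, and so defines a random walk, on every unweighted network with degrees at most $\Delta$. For each $\Delta\ge3$, they are exactly the positive combinations of one function for each length of a non-backtracking walk and two functions that describe uniform relocation. No regularity of $g$ is assumed. Analyticity inside the spectral interval is a consequence, and it fails for $\Delta=2$. The class is strictly larger than the class of Bernstein functions and contains non-monotonic functions.

In the first part, we prove the classification by constructing finite regular networks whose eigenvectors have prescribed eigenvalues and almost prescribed values. We then bound each admissible function between two multiples of a Bernstein function near the origin. This shows that the Bernstein condition is necessary, as well as sufficient, for admissibility on all unweighted networks. Finally, we describe all scaling limits of the walks on lattices, which are not restricted to Brownian motions and Lévy flights.

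## 1. Introduction

Random walks on networks are used to model transport, search and spreading, and they underlie many algorithms for network data [1]. The simplest walker moves to a neighbor of its current node. Non-local strategies also allow long steps. They have been built from fractional powers of the Laplacian matrix [2, 3] and, more recently, from counts of walks in which backtracking is penalized or excluded [4].

Riascos, Michelitsch, Collet, Nowakowski and Nicolleau [5] proposed a general framework in which the transition probabilities are read from a function $g(\mathbf L)$ of the Laplacian of a simple network. They showed that Bernstein functions with $g(0)=0$ are admissible. They also stated that the corresponding sign conditions on the derivatives of $g$ are necessary, and that admissible functions are of two types, $g(x)\sim x$ and $g(x)\sim x^\gamma$ with $0<\gamma<1$, leading to Brownian motions and Lévy flights. Their derivation establishes sufficiency only.

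Related questions have a long history in matrix analysis. Functions that preserve Stieltjes matrices, M-matrices or non-negative matrices were studied by Micchelli and Willoughby [6], by Bapat, Catral and Neumann [7], and by Bharali and Holtz [8]. In that setting the matrix entries can be varied continuously. This is impossible for unweighted networks, whose Laplacians have integer entries and only countably many eigenvalues. On regular graphs, non-backtracking walks are known to be polynomials in the adjacency matrix [9], and Gong, Li and Liu [10] expanded holomorphic functions of that matrix in these polynomials. To our knowledge, no necessary and sufficient condition has been given for unweighted networks with a fixed degree bound, and necessity of the Bernstein condition has not been proved for unweighted networks.

In this paper, we solve both problems for arbitrary functions $g$. Theorem 1 gives the classification for every degree bound $\Delta\ge3$. Its form parallels the theorems of Schoenberg [11] and Rudin [12] on entrywise positivity preservers. Theorems 2 and 3 compare the admissible functions with Bernstein functions and settle the case of unrestricted degrees. Theorem 4 replaces the two asymptotic types of [5] by a complete list. The main new tool is a construction of eigenvectors, given in appendix A.

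## 2. Laplacian spectra and non-backtracking polynomials

In this section we fix the notation and collect the spectral facts used later.

### 2.1. Laplacian matrix and regular covers

A *network* is a finite, connected, simple, undirected graph. We write $N$ for its number of nodes, $\mathbf A$ for its adjacency matrix, $k_i$ for its degrees, and $L_{ij}=k_i\delta_{ij}-A_{ij}$ for its Laplacian. Let $\mathcal G_\Delta$ be the class of networks with all degrees at most $\Delta$.

**Lemma 1.** *For every $G\in\mathcal G_\Delta$ there are a $\Delta$-regular bipartite network $\tilde G$ and a map $p$ from its nodes onto those of $G$ such that $\tilde{\mathbf L}(u\circ p)=(\mathbf Lu)\circ p$ for all vectors $u$. Every eigenvalue of $\mathbf L$ is an eigenvalue of $\tilde{\mathbf L}$, and for every function $f$,*

$$
f(\mathbf L)_{ij}=\sum_{l\in p^{-1}(j)}f(\tilde{\mathbf L})_{\tilde\imath\, l}\qquad\text{whenever } p(\tilde\imath)=i. \tag{1}
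$$

*Proof.* Take the nodes $(i,z)$ with $z\in\mathbb Z_2^\Delta$. Join $(i,z)$ to $(j,z)$ when $A_{ij}=1$, and to $(i,z+e_r)$ for $1\le r\le\Delta-k_i$. This graph is simple and $\Delta$-regular. Let $\tilde G$ be a component of its bipartite double cover, and let $p$ be the projection onto $i$. It is onto because edges of $G$ lift. Edges inside a fiber contribute nothing to $\tilde{\mathbf L}(u\circ p)$, which gives the first identity. Applying it to eigenvectors gives the other statements. ∎

### 2.2. General properties of the Laplacian spectra

Let $\mathcal S_\Delta$ be the countable set of all Laplacian eigenvalues of networks in $\mathcal G_\Delta$. From

$$
u^T\mathbf Lu=\sum_{\text{edges }ij}(u_i-u_j)^2\le2\sum_ik_iu_i^2
$$

we have $\mathcal S_\Delta\subset[0,2\Delta]$. The eigenvalue $0$ is simple, and its projector has entries $1/N$. The eigenvalue $2\Delta$ occurs only on $\Delta$-regular bipartite networks. Its projector then has entries $\kappa_i\kappa_j/N$, where $\kappa_i=\pm1$ labels the two classes. The complete bipartite network $K_{\Delta,\Delta}$ shows that $\Delta\in\mathcal S_\Delta$.

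Unless stated otherwise, we assume from now on that $\Delta\ge3$. The set $\mathcal S_\Delta$ is dense in $[0,2\Delta]$. Indeed, rings give a dense subset of $[0,4]$, and their Cartesian products with $K_m$, $2\le m\le\Delta-1$, give dense subsets of $[m,m+4]$. These intervals cover $[0,\Delta+3]$. By Lemma 1 and the symmetry of bipartite spectra, $\mathcal S_\Delta$ is also invariant under $x\mapsto2\Delta-x$.

### 2.3. Non-backtracking polynomials

Put $q=\Delta-1$ and define

$$
\varphi_0=1,\qquad \varphi_1(x)=1-\frac x\Delta,\qquad q\,\varphi_{n+1}(x)=(\Delta-x)\varphi_n(x)-\varphi_{n-1}(x). \tag{2}
$$

These polynomials have rational coefficients, and $\varphi_n(0)=1$. We use two standard facts [9, 10].

- On a $\Delta$-regular network and for $n\ge1$, the entries of $\Delta q^{n-1}\varphi_n(\mathbf L)$ count non-backtracking walks of length $n$.
- The $\varphi_n$ are the orthogonal polynomials of the Kesten–McKay measure. In the variable $x$, its support is $[x_*,2\Delta-x_*]$, where

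$$
x_*=\Delta-2\sqrt{\Delta-1}>0. \tag{3}
$$

By the first fact and Eq. (1), $\varphi_n(\mathbf L)$ is a stochastic matrix for every network in $\mathcal G_\Delta$. Hence $|\varphi_n|\le1$ on $\mathcal S_\Delta$, and by density on $[0,2\Delta]$. By the second fact, the $n$ zeros of $\varphi_n$ are real and at least $x_*$. Setting $x=\Delta$ in Eq. (2) gives

$$
|\varphi_n(\Delta)|\le1/q\le1/2\qquad(n\ge1). \tag{4}
$$

Finally, the characteristic equation of the recurrence is $qr^2-(\Delta-x)r+1=0$. It has a root of modulus one exactly when $\Delta-x=\Delta\cos v+\mathrm i(\Delta-2)\sin v$ for some real $v$. At $x=\Delta$ both roots have modulus $q^{-1/2}<1$. Both roots therefore stay inside the unit disk throughout the open ellipse

$$
\Omega_\Delta=\Big\{x\in\mathbb C:\ \frac{(\operatorname{Re}x-\Delta)^2}{\Delta^2}+\frac{(\operatorname{Im}x)^2}{(\Delta-2)^2}<1\Big\}.
$$

It follows that $\varphi_n\to0$ uniformly on compact subsets of $\Omega_\Delta$. In particular, $\varphi_n(x)\to0$ for $0<x<2\Delta$.

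## 3. Functions that preserve the Laplacian structure

We now characterize the admissible functions, first with a bound on the degrees and then without one.

### 3.1. Function $g(\mathbf L)$ and general conditions

For any real function $g$ on the spectrum of $\mathbf L$, the matrix $g(\mathbf L)$ is defined by the spectral theorem. Following [5], we call $g$ *admissible* on the network if it satisfies:

- **Condition I:** $g(\mathbf L)$ is positive semidefinite.
- **Condition II:** each row of $g(\mathbf L)$ sums to zero.
- **Condition III:** $g(\mathbf L)_{ij}\le0$ for $i\ne j$.

Condition II is equivalent to $g(0)=0$. Conditions II and III imply condition I by diagonal dominance. We allow the zero function, so that the admissible functions form a convex cone.

### 3.2. Networks with bounded degree

**Theorem 1.** *Let $\Delta\ge3$ and let $g:\mathcal S_\Delta\to\mathbb R$ be any function. The following are equivalent.*

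*(A) $g$ is admissible on every network with degrees at most $\Delta$.*

*(B) $g$ is admissible on every $\Delta$-regular bipartite network.*

*(C) For all $x\in\mathcal S_\Delta$,*

$$
g(x)=\sum_{n=1}^\infty c_n\big[1-\varphi_n(x)\big]+a\,\mathbf 1_{\{x>0\}}+b\,\mathbf 1_{\{x=2\Delta\}}, \tag{5}
$$

*where $c_n\ge0$, $\sum_nc_n<\infty$ and $|b|\le a$.*

*The coefficients in Eq. (5) are unique.*

The difficulty is necessity. Testing $g$ on the infinite regular tree would involve only the interval $[x_*,2\Delta-x_*]$. Moreover, passing from finite networks to the tree requires a continuity that we have not assumed. We use instead the following result, proved in appendix A.

**Proposition 1.** *Let $\Lambda$ be a finite non-empty subset of $\mathcal S_\Delta\setminus\{0,2\Delta\}$ and let $\varepsilon>0$. There are a $\Delta$-regular bipartite network, a node $o$, and vectors $\psi_\mu$ for $\mu\in\Lambda$, with*

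$$
\mathbf L\psi_\mu=\mu\psi_\mu,\qquad\psi_\mu(o)=1,
$$

*such that every node $j$ has at least one of these properties:*

1. *for some $n\ge0$, $\psi_\mu(j)=\varphi_n(\mu)$ for all $\mu\in\Lambda$;*
2. *$|\psi_\mu(j)|\le\varepsilon$ for all $\mu\in\Lambda$.*

*Proof of Theorem 1.* Clearly (A) implies (B), and the converse follows from Eq. (1).

*(C) implies (B).* We have $g(0)=0$. On a $\Delta$-regular bipartite network and for $i\ne j$,

$$
-g(\mathbf L)_{ij}=\sum_{n\ge1}c_n\varphi_n(\mathbf L)_{ij}+\frac{a-b\,\kappa_i\kappa_j}{N}. \tag{6}
$$

The right side is non-negative.

*(B) implies (C).* Take $\Lambda$ containing $\Delta$, take $\varepsilon\le1/2$, and apply Proposition 1. Put $w_j=-g(\mathbf L)_{oj}\ge0$ for $j\ne o$. Evaluating $g(\mathbf L)\psi_\mu=g(\mu)\psi_\mu$ at $o$ and using condition II, we obtain

$$
g(\mu)=\sum_{j\ne o}w_j\,[1-\psi_\mu(j)],\qquad\mu\in\Lambda. \tag{7}
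$$

Assign to each node an index $n$ as in property 1 if there is one, and the index $\infty$ otherwise. Nodes of index $0$ do not contribute to Eq. (7). For $n\in\{1,2,\dots,\infty\}$, let $\nu(\{n\})$ be the sum of the $w_j$ with index $n$.

By Eq. (4), every node of non-zero index has $1-\psi_\Delta(j)\ge1/2$. Equation (7) at $\mu=\Delta$ then shows that $\nu$ has mass at most $2g(\Delta)$. With the convention $\varphi_\infty=0$,

$$
\Big|g(\mu)-\int[1-\varphi_n(\mu)]\,\nu(dn)\Big|\le2\varepsilon\,g(\Delta),\qquad\mu\in\Lambda. \tag{8}
$$

Now let $\Lambda$ increase to $\mathcal S_\Delta\setminus\{0,2\Delta\}$ while $\varepsilon\to0$. The measures have bounded mass on the compact space $\{1,2,\dots,\infty\}$, so a subsequence converges weakly. For $0<\mu<2\Delta$, the map $n\mapsto\varphi_n(\mu)$ is continuous on this space. Let $c_n$ and $a$ be the masses of the limit at $n$ and at $\infty$. Equation (8) gives Eq. (5) for $x\ne0,2\Delta$. It holds at $x=0$ because $g(0)=0$, and we define $b$ so that it holds at $x=2\Delta$.

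It remains to show $|b|\le a$. Take $\Delta$-regular bipartite networks with $N\to\infty$, for example the covers of long paths. Fix an integer $R$ and a node $i$ in each network. Sum Eq. (6) over the nodes $j$ at distance greater than $R$ from $i$ with $\kappa_i\kappa_j=\pm1$. There are $N/2-O(\Delta^{R+1})$ such nodes for each sign, and the terms with $n\le R$ vanish on them. Condition III gives, as $N\to\infty$,

$$
0\le\sum_{n>R}c_n+\tfrac12(a\mp b).
$$

Letting $R\to\infty$ yields $|b|\le a$.

*Uniqueness.* The series in Eq. (5) converges uniformly on $[0,2\Delta]$. If two representations agree on $\mathcal S_\Delta$, density shows that $\sum_{n\ge1}(c_n-c_n')\varphi_n$ is constant on this interval. Orthogonality gives $c_n=c_n'$. The values at $\Delta$ and $2\Delta$ then determine $a$ and $b$. This argument does not use the signs of the coefficients. ∎

### 3.3. Bernstein functions

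A Bernstein function is a function on $(0,\infty)$ of the form

$$
h(x)=a_0+a_1x+\int_{(0,\infty)}(1-e^{-tx})\,\rho(dt), \tag{9}
$$

where $a_0,a_1\ge0$ and $\rho$ is a positive measure with $\int\min(1,t)\,\rho(dt)<\infty$. A finite pointwise limit of Bernstein functions is a Bernstein function [13, Chapter 3]. By monotonicity and concavity,

$$
h(x)\le h(y)\le(y/x)\,h(x)\qquad(0<x\le y). \tag{10}
$$

**Theorem 2.** *Let $g$ be given by Eq. (5), and put $\tau_n=-\varphi_n'(0)>0$. The Bernstein function $h(x)=a+\sum_nc_n(1-e^{-\tau_nx})$ satisfies*

$$
h(x)\le g(x)\le\frac{h(x)}{1-x/x_*}\qquad(0<x<x_*). \tag{11}
$$

*Proof.* Write $\varphi_n(x)=\prod_l(1-x/x_l)$, where all $x_l\ge x_*$ and $\tau_n=\sum_l1/x_l$. Put $M=(1-x/x_*)^{-1}$. The inequalities $y\le-\log(1-y)\le y/(1-y)$ for $0\le y<1$ give

$$
e^{-M\tau_nx}\le\varphi_n(x)\le e^{-\tau_nx}.
$$

Since $1-e^{-My}\le M(1-e^{-y})$ for $M\ge1$, we have

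$$
1-e^{-\tau_nx}\le1-\varphi_n(x)\le M(1-e^{-\tau_nx}).
$$

Multiply by $c_n$, sum over $n$, and add $a$. ∎

Because $x_*\to\infty$ as $\Delta\to\infty$, this estimate also settles the problem without a degree bound.

**Theorem 3.** *Let $\mathcal S=\bigcup_\Delta\mathcal S_\Delta$. A function $g:\mathcal S\to\mathbb R$ is admissible on every network if and only if $g(0)=0$ and $g$ agrees with a Bernstein function on $\mathcal S\setminus\{0\}$.*

*Proof.* Sufficiency is classical [5, 6]. It follows from Eq. (9), since $\mathbf 1_{\{x>0\}}$, $x$ and $1-e^{-tx}$ are admissible.

For necessity, Theorems 1 and 2 provide a Bernstein function $h_\Delta$ for each $\Delta\ge3$. By Eq. (11), $h_\Delta(x)\to g(x)$ for every $x\in\mathcal S\setminus\{0\}$. This set is dense in $(0,\infty)$, so Eq. (10) implies that $h_\Delta$ has a finite limit at every positive point. The limit is the required Bernstein function. ∎

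### 3.4. General properties and particular cases

**3.4.1. Regularity.** The series in Eq. (5) converges uniformly on compact subsets of $\Omega_\Delta$. Hence any function admissible on $\mathcal G_\Delta$ agrees on $\mathcal S_\Delta\setminus\{0,2\Delta\}$ with a function holomorphic in this ellipse. If $g$ is given as a continuous function on $[0,2\Delta]$, then $a=b=0$ and Eq. (5) holds on the whole interval.

**3.4.2. Rings and paths.** The hypothesis $\Delta\ge3$ is needed for this regularity. Consider

$$
g=\mathbf 1_{\{x>0\}}-\tfrac12\mathbf 1_{\{x=2\}}.
$$

On a ring with $N$ nodes and for $i\ne j$, the entry $-g(\mathbf L)_{ij}$ equals $[1+\cos(\pi(i-j)/2)]/N$ if $4$ divides $N$, and $1/N$ otherwise. By Lemma 1, $g$ is admissible on all of $\mathcal G_2$, although it is discontinuous at $x=2$.

**3.4.3. Polynomials.** By uniqueness, a polynomial with $g(0)=0$ is admissible on $\mathcal G_\Delta$ exactly when its finitely many coefficients $c_n$ are non-negative. For example,

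$$
x-\alpha x^2=\Delta(1-2\alpha\Delta)\,[1-\varphi_1(x)]+\alpha\Delta q\,[1-\varphi_2(x)]
$$

is admissible exactly for $0\le\alpha\le1/(2\Delta)$. The admissible classes therefore decrease strictly with $\Delta$. For $\alpha>1/(4\Delta)$, this function decreases near $x=2\Delta$. Thus the derivative conditions of [5] are not necessary for any fixed degree bound.

The class also exceeds the mixtures of powers of the stochastic matrix $\mathbb I-\mathbf L/\Delta$. The function $1-\varphi_3$ is admissible, but

$$
\varphi_3=\frac{y^3-(2\Delta-1)y}{\Delta q^2},\qquad y=\Delta-x,
$$

has a negative coefficient in $y$.

## 4. Random walk strategies and $g(\mathbf L)$

In this section we translate the classification into statements about the walks.

### 4.1. Transition probability matrix

When the generalized degrees $\mathcal K_i=g(\mathbf L)_{ii}$ are positive, the walk of [5] has transition probabilities

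$$
\pi_{i\to j}=\delta_{ij}-\frac{g(\mathbf L)_{ij}}{\mathcal K_i}. \tag{12}
$$

Theorem 1 shows that every strategy of this form that is valid on all of $\mathcal G_\Delta$ works as follows. With probability proportional to $c_n$, the walker makes $n$ non-backtracking steps on the cover of Lemma 1 and projects its position to the network. With probability proportional to $a$, it selects a node uniformly. The proposal is repeated until it gives a node different from the current one.

The coefficient $b$ matters only on $\Delta$-regular bipartite networks. There it biases the uniform selection toward one of the two classes.

### 4.2. Long-range behavior on infinite lattices

Consider $\mathbb Z^d$, with $\Delta\ge\max(3,2d)$, and a non-zero function $g$ of the form (5) with $a=b=0$. Each $\varphi_n(\mathbf L)$ has finite range and the same local entries as on a large torus, so it is stochastic. Equation (12) therefore defines a walk $X_t$, started at the origin, whose steps have characteristic function

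$$
\chi(\theta)=1-\frac{g(\mu(\theta))}{\mathcal K},\qquad\mu(\theta)=\sum_{l=1}^d(2-2\cos\theta_l). \tag{13}
$$

Here $\mathcal K$ is the average of $g(\mu(\theta))$ over $[-\pi,\pi]^d$. It is positive by Eq. (11).

Let $\mathcal B_0$ be the set of Bernstein functions with $f(0+)=0$. For $f\in\mathcal B_0$, let $Q_f$ be the law with characteristic function $\exp[-f(|\theta|^2)]$. These are the laws of subordinate Brownian motions at time one.

**Theorem 4.** *For these walks:*

*(i) Every limit in law of $X_{t_m}/r_m$, with $t_m,r_m\to\infty$, is $Q_f$ for some $f\in\mathcal B_0$.*

*(ii) The full sequence $X_t/r_t$ has a non-zero limit in law for some $r_t\to\infty$ if and only if $g$ is regularly varying at $0$ with an index $\gamma\in(0,1]$. In that case $f(y)=cy^\gamma$ with $c>0$.*

*(iii) There is a single function $g$, admissible on every network, for which every $Q_f$ occurs in (i).*

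The proof is in appendix B. For Bernstein functions, the criterion in (ii) is due to Mimica [14]. Theorems 1 and 2 extend it to the whole admissible class. Part (iii) adapts Doeblin's construction of universal laws [15, Section XVII.9].

The two types proposed in [5] are thus not exhaustive. The walk in (iii) has no non-zero scaling limit along the full sequence. A simpler example is the Bernstein function

$$
x\log(1+1/x)=\int_0^1\frac{x}{x+s}\,ds.
$$

It is not asymptotic to a multiple of any power of $x$, and its walk has a Gaussian limit on the scale $\sqrt{t\log t}$.

## 5. Conclusions

We have classified the functions of the Laplacian that define random walks on all networks with degrees at most $\Delta\ge3$. The corresponding strategies are mixtures of non-backtracking walks and uniform relocations. The classification requires no regularity, and it forces analyticity away from the two ends of the spectral interval.

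Bernstein functions form a proper subclass for each $\Delta$. They are exactly what remains when the degree bound is removed, and they approximate every admissible function near the origin with relative error $O(x/x_*)$. On lattices, Brownian motions and Lévy flights correspond to regular variation with positive index, while the subsequential limits include all subordinate Brownian laws.

## Appendix A. Eigenvectors with prescribed values

In this appendix we prove Proposition 1. We start from the radial eigenfunctions on a ball of the regular tree, and close the boundary of the ball using only nodes that carry small values.

Ganguly and Srivastava [16] and Alon, Ganguly and Srivastava [17] glue finite trees to obtain localized eigenvectors, with eigenvalues supplied by those trees. Here the eigenvalues are arbitrary elements of $\mathcal S_\Delta\setminus\{0,2\Delta\}$, fixed in advance. Building a finite graph from local patterns with matching multiplicities, as in A.1, is a known device; see Leighton [18] and Bowen [19].

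Let $V=\mathbb R^\Lambda$ with the maximum norm, and let $T$ be the diagonal operator with entries $\Delta-\mu$. Then $\|T\|\le\Delta$, and $T-\Delta$ is invertible. Put

$$
\Phi_n=(\varphi_n(\mu))_{\mu\in\Lambda}.
$$

We have $\Phi_n\to0$, and each $\Phi_n$ belongs to the rational span $U$ of $\Phi_0,T\Phi_0,T^2\Phi_0,\dots$

A *star* is a tuple $s=(u;z_1,\dots,z_\Delta)$ of elements of $V$ with $\sum_lz_l=Tu$. It records the eigenvalue equations at one node. We call $u$ its center, and write $\|s\|$ for the largest norm of its entries.

Let $E$ be the rational vector space generated by formal symbols $[u,z]$, for $u,z\in V$, subject only to $[u,z]=-[z,u]$. The *boundary* of a star is

$$
\partial s=\sum_{l=1}^\Delta[u,z_l]\in E.
$$

A finite family of stars, with repetitions allowed, is *balanced* if its boundaries sum to zero.

### A.1. From balanced families to networks

**Lemma 2.** *Given a balanced family and one of its stars, there are a $\Delta$-regular bipartite network and a $V$-valued function $F$ on its nodes with $\mathbf AF=TF$. Every value of $F$ is a center in the family, and the center of the chosen star is attained.*

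*Proof.* Each star has $\Delta$ arms, labeled $(u,z_l)$. Balance means that, for all $u,z$, there are as many arms labeled $(u,z)$ as arms labeled $(z,u)$. Choose a permutation of the arms that reverses all labels.

Make one black and one white node for each star, and let $F$ be its center on both. For each arm, join the black node of its star to the white node of the star containing its image. This gives a $\Delta$-regular bipartite multigraph with $\mathbf AF=TF$.

To remove multiple edges, let $\mathcal E$ be the edge set and take the nodes $(i,\zeta)$ with $\zeta\in\mathbb Z_2^{\mathcal E}$. For each edge $e$ between $i$ and $j$, join $(i,\zeta)$ to $(j,\zeta+\mathbf 1_e)$. This cover is simple, and $F$ lifts to it. Keep a component containing a node above the chosen star. ∎

### A.2. Completing a star without a large increase in norm

**Lemma 3.** *There is a constant $C\ge1$ such that every star $s$ belongs to a balanced family whose stars all have norm at most $C\|s\|$.*

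*Proof.* A *system* is a finite set $Y$ with involutions $\sigma_1,\dots,\sigma_\Delta$ and a map $F:Y\to V$ satisfying $\sum_lF(\sigma_l\xi)=TF(\xi)$. Its stars are

$$
(F(\xi);F(\sigma_1\xi),\dots,F(\sigma_\Delta\xi)),\qquad\xi\in Y.
$$

They form a balanced family, because the substitution $\xi\mapsto\sigma_l\xi$ changes the sign of $\sum_\xi[F(\xi),F(\sigma_l\xi)]$.

We can multiply $F$ by a real number and permute the involutions. We can also add two systems, using the diagonal involutions on $Y\times Y'$ and the map $F(\xi)+F'(\xi')$. The stars that occur in systems therefore form a real vector space $W$, invariant under permutations of the arms.

We claim that $W$ contains every star. It suffices to treat stars supported on one coordinate $\mu\in\Lambda$. By Lemma 1, some $\Delta$-regular bipartite network has an eigenvector $\psi\ne0$ with eigenvalue $\mu$. By König's theorem its edges split into $\Delta$ perfect matchings, which makes it a system. Averaging a star with non-zero center over all permutations of the arms shows that

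$$
(1;\,1-\mu/\Delta,\dots,1-\mu/\Delta)\in W.
$$

Next, some node has two neighbors with different values of $\psi$. Otherwise $\psi(j)=(1-\mu/\Delta)\psi(i)$ for every ordered pair of neighbors, which forces $(1-\mu/\Delta)^2=1$. This is excluded since $\mu\ne0,2\Delta$. Subtract from the star at that node the same star with those two arms exchanged. This gives $(0;1,-1,0,\dots,0)\in W$. Its permutations, together with the preceding star, span all stars on the coordinate $\mu$. The claim follows.

Now fix a basis of the finite-dimensional space of stars, and a system for each basis element. Expand $s$ in this basis and form the corresponding linear combination of systems. It contains $s$, and all its values have norm at most $C\|s\|$. ∎

### A.3. Cancelling a boundary term

**Lemma 4.** *Let $\delta>0$ and $\eta=\delta/(\Delta+2)$. If $u,z\in U$ have norm at most $\eta$, then $[u,z]$ is a finite rational linear combination of boundaries of stars of norm at most $\delta$.*

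*Proof.* Let $\omega(u,z)$ be the class of $[u,z]$ in the quotient of $E$ by the span of these boundaries. Let $B$ be the closed ball of radius $\eta$ in $V$.

For $u,z,z'\in B$, put $m=(z+z')/2$ and $w=Tu-z-z'$. Since $\Delta\ge3$, we can form the stars

$$
(u;z,z',w,0,\dots,0),\qquad(u;m,m,w,0,\dots,0).
$$

Both have norm at most $\delta$. Subtracting their boundaries gives Jensen's equation,

$$
\omega(u,z)+\omega(u,z')=2\,\omega\Big(u,\frac{z+z'}2\Big). \tag{A1}
$$

Define

$$
\ell(z)=\omega(0,z),\qquad\beta(u,z)=\omega(u,z)-\ell(z)+\ell(u).
$$

The map $\beta$ is antisymmetric. The map $\ell$, and $\beta$ in each variable, satisfy Jensen's equation on $B$ and vanish at zero.

Any map $H$ with these two properties satisfies $H(z/2)=H(z)/2$. Hence $H(z+z')=H(z)+H(z')$ whenever $z,z',z+z'\in B$. Taking $k$ large, the formulas

$$
\ell(z)=2^k\ell(2^{-k}z),\qquad\beta(u,z)=4^k\beta(2^{-k}u,2^{-k}z)
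$$

therefore extend $\ell$ to an additive map on $V$, and $\beta$ to a biadditive antisymmetric map on $V\times V$. Additivity implies linearity over $\mathbb Q$.

For $u\in B$, the star $(u;Tu/\Delta,\dots,Tu/\Delta)$ has norm at most $\eta$. Its boundary gives

$$
\beta(u,Tu)+\ell\big((T-\Delta)u\big)=0. \tag{A2}
$$

The first term is even in $u$ and the second is odd, so both vanish. By rational scaling they vanish for all $u\in V$. Since $T-\Delta$ is invertible, $\ell=0$.

Polarizing $\beta(u,Tu)=0$ and using antisymmetry gives $\beta(u,Tz)=\beta(Tu,z)$. Consequently

$$
\beta(T^i\Phi_0,T^j\Phi_0)=\beta(\Phi_0,T^{i+j}\Phi_0).
$$

The left side is antisymmetric in $i,j$ and the right side is symmetric, so both are zero. Thus $\beta=0$ on $U\times U$, and $\omega(u,z)=0$ for $u,z\in U\cap B$. ∎

### A.4. Proof of Proposition 1

Take $\delta=\varepsilon/C$, and choose $R\ge1$ with $\|\Phi_R\|,\|\Phi_{R+1}\|\le\delta/(\Delta+2)$. By Eq. (2), the following are stars:

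$$
s_0=(\Phi_0;\Phi_1,\dots,\Phi_1),\qquad s_n=(\Phi_n;\Phi_{n-1},\Phi_{n+1},\dots,\Phi_{n+1})\quad(n\ge1).
$$

Their boundaries are

$$
\partial s_0=\Delta[\Phi_0,\Phi_1],\qquad\partial s_n=q[\Phi_n,\Phi_{n+1}]-[\Phi_{n-1},\Phi_n].
$$

Weighted by the sizes of the spheres of the regular tree, they telescope:

$$
\partial s_0+\sum_{n=1}^R\Delta q^{n-1}\partial s_n=\Delta q^R[\Phi_R,\Phi_{R+1}].
$$

By Lemma 4, there are finitely many stars $t_l$ of norm at most $\delta$, and rational numbers $r_l$, such that

$$
\partial s_0+\sum_{n=1}^R\Delta q^{n-1}\partial s_n+\sum_lr_l\,\partial t_l=0. \tag{A3}
$$

By Lemma 3, each $t_l$ lies in a balanced family of stars of norm at most $\varepsilon$. For each negative $r_l$, add to Eq. (A3) the balance relation of this family multiplied by $|r_l|$. All coefficients are now non-negative, and that of $s_0$ is positive.

Clearing denominators gives a balanced family containing $s_0$. Each of its centers either equals some $\Phi_n$ or has norm at most $\varepsilon$. Apply Lemma 2, and let $o$ be a node with $F(o)=\Phi_0$. Since $\mathbf L=\Delta\mathbb I-\mathbf A$, the coordinates of $F$ are the required eigenvectors $\psi_\mu$. ∎

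## Appendix B. Asymptotic properties of the walks

In this appendix we prove Theorem 4. Let $h$ be the function of Theorem 2, so that $g(x)/h(x)\to1$ as $x\to0+$. For fixed $\theta\ne0$ we have $\mu(\theta/r)\sim|\theta|^2/r^2$ as $r\to\infty$. Equations (10) and (13) give

$$
\log\chi(\theta/r)=-\big(1+o(1)\big)\,\frac{h(|\theta|^2/r^2)}{\mathcal K}. \tag{B1}
$$

### B.1. Possible limits

Suppose that $X_{t_m}/r_m$ converges in law. By Eq. (B1), the Bernstein functions

$$
f_m(y)=\frac{t_m}{\mathcal K}\,h(y/r_m^2)
$$

converge pointwise to a function $f$ with values in $[0,\infty]$, and the limit law has characteristic function $\exp[-f(|\theta|^2)]$. Its continuity at the origin gives $f(0+)=0$. Equation (10) then shows that $f$ is finite everywhere. Hence $f\in\mathcal B_0$, which proves (i).

Conversely, if $f_m\to f\in\mathcal B_0$ pointwise, Lévy's continuity theorem gives convergence to $Q_f$. In this criterion $h$ may be replaced by $g$.

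### B.2. Convergence of the full sequence

Suppose that the full sequence has a non-zero limit. Then $t\,h(y/r_t^2)\to\mathcal Kf(y)$, and this limit is positive for all $y>0$ by Eq. (10).

We use the following form of [15, Section VIII.8, Lemma 3]. If $H$ is monotone, $b_t\to\infty$, and $tH(b_tz)$ has a finite positive limit for all $z>0$, then $H$ is regularly varying and the limit is a multiple of a power. Taking $H(z)=h(1/z)$ and $b_t=r_t^2$ shows that $h$, and hence $g$, is regularly varying at zero, with $f(y)=cy^\gamma$. Since $f\in\mathcal B_0$, we have $0<\gamma\le1$.

Conversely, suppose that $g$ is regularly varying with such an index. For large $t$, choose $r_t$ with $h(r_t^{-2})=1/t$. Then $t\,h(y/r_t^2)\to y^\gamma$. This proves (ii).

### B.3. One function with every limit

Consider the countable family of finite sums $\sum_l\alpha_l(1-e^{-s_ly})$ with positive rational $\alpha_l,s_l$. Every element of $\mathcal B_0$ is a pointwise limit of a sequence of such sums. To see this, approximate $y$ by $n(1-e^{-y/n})$, and truncate and discretize the measure in Eq. (9). List the family as $u_1,u_2,\dots$, with each member repeated infinitely often.

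Put $M_0=1$ and choose $M_j\ge2^jM_{j-1}(1+\sup u_j)$. Then choose $r_j\ge j$ successively so that

$$
\frac{M_j}{r_j^2}\sum_{i<j}\frac{u_i'(0)\,r_i^2}{M_i}\le2^{-j}.
$$

The uniformly convergent series

$$
g(x)=\sum_{j\ge1}\frac{u_j(r_j^2x)}{M_j}
$$

defines an element of $\mathcal B_0$. It is continuous, and it is admissible on every network by Theorem 3. Using $u_i(y)\le u_i'(0)y$ for $i<j$ and $u_i\le\sup u_i$ for $i>j$, we obtain

$$
0\le M_j\,g(y/r_j^2)-u_j(y)\le2^{-j}(1+y).
$$

Given $f\in\mathcal B_0$, choose indices $j\to\infty$ along which $u_j\to f$, and put $t_j=\lceil\mathcal KM_j\rceil$. By B.1, $X_{t_j}/r_j$ converges to $Q_f$ along these indices. This proves (iii). ∎
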